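\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the twistor space of a web of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize
We determine the $d$-webs of codimension $r\geq2$ and maximal rank, on manifolds of dimension $rn$, for
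$r(n-1)+2\leq d\leq(r+1)(n-1)+1$. This is the range of the Chern--Griffiths problem left open by Pirio and Tr\'epreau.
Unless $(r,d)=(2,2n)$, these webs correspond to neighbourhoods of a Riemann sphere with normal bundle $r\ol(n-1)$,
endowed with a divisor whose adjoint bundle has as many sections as possible. In the excepted case they correspond
to Lagrangian submanifolds.

For every $(r,n,d)$ in this range, we also construct pairwise non-isomorphic webs of maximal rank, depending on an
arbitrary function, which have no algebraic model when that function is transcendental.
Hence the bound on $d$ in the algebraization theorem of Pirio and Tr\'epreau is sharp for all $r$ and $n$.}
\end{quote}

\section*{Introduction}

A projective variety of dimension $r$ and degree $d$ in $\PP^{r+n-1}$ defines, by incidence, $d$ foliations of
codimension $r$ on the Grassmannian of $(n-1)$-planes. By Abel's theorem, its holomorphic $r$-forms give linear relations
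between closed $r$-forms normal to these foliations. Such \emph{abelian relations} make sense for any $d$-web of
codimension $r$ on a manifold of dimension $rn$, and the dimension of the space they form is the \emph{rank} of the web.
Chern and Griffiths \cite{CG} proved the optimal bound
\[
\operatorname{rank}\;\leq\;\sum_{h\geq0}\binom{r-1+h}{h}\max\bigl\{d-(r+h)(n-1)-1,\,0\bigr\}
\]
and asked whether the webs which attain it are algebraic.

Let $r\geq2$ and $q=d-r(n-1)-2$. The bound is zero for $q<0$. For $q\geq n-1$, Pirio and Tr\'epreau \cite{PT} proved that
every web of maximal rank is algebraic. It is of the classical kind just described if $n=2$ or $q\neq2n-3$, and otherwise
it may be a more general incidence web (see \cite{Pir} for examples). Their proof uses the abelian relations to map the web
into a projective space, where it sweeps out a variety of dimension $r+1$. For $0\leq q\leq n-2$ the bound is only
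$q+1$, and there are too few relations for this method. In the Introduction of \cite{PT}, the existence of counterexamples
to algebraization in this range is stated as an open question, the only known ones having $r=2$ and $q=0$
(see \cite{Gol87}, \cite{Lit}).

In this paper we answer that question, and we describe all the webs of maximal rank in the range $0\leq q\leq n-2$.
The idea is to replace the missing projective variety by a twistor space. We take it from Pantilie \cite{Pan}, who
treats the germ of a complex manifold along a Riemann sphere with normal bundle $l\ol(k)$ as a geometric structure on
Kodaira's space of deformations of the sphere. There, the structure is recovered by splitting an exact sequence along the
fibres of the universal family. Here, the foliations of the web single out such a splitting, and force it to be integrable.

We show (Theorem \ref{thm:twistor}) that, for $(r,q)\neq(2,0)$, a pointwise linear condition on the normals
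characterises the webs cut out by a divisor $D$ on the deformations of a sphere $C\subseteq Z$ with normal bundle
$r\ol(n-1)$. The abelian relations are then the sections of $K_Z(D)$ (Theorem \ref{thm:abel}). The classification
follows (Theorem \ref{thm:main}). The remaining case $(r,q)=(2,0)$ is elementary, and belongs to symplectic geometry
(Proposition \ref{prop:lagr}).

We then give explicit webs of maximal rank with a functional modulus, for all $r\geq2$, $n\geq2$ and $0\leq q\leq n-2$
(Theorem \ref{thm:examples}). Together with \cite{PT}, this shows (Corollary \ref{cor:sharp}) that, for $q\geq0$,
maximal rank implies algebraicity \emph{if and only if} $q\geq n-1$.

Several ingredients have well-known antecedents. The linear algebra of Section \ref{sec:webs} follows \cite{CG} and
\cite[Chapter 2]{PT}, where the normals of a web of maximal rank are described for $q\geq n-1$. The associated almost
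Grassmannian structures, and the connections attached to a web, were studied by Akivis and Goldberg (see \cite{Gol88}).
The principle that finitely many integrable members make a whole curve of distributions integrable is known for
Veronese webs \cite{GZ}, \cite{Pana}. The link between twistor spaces and closed forms depending polynomially on a
parameter goes back to Penrose \cite{Pen} and Gindikin \cite{Gin}.

\section{Webs and their normals}\label{sec:webs}

Unless the contrary is said, manifolds and maps are holomorphic. We fix integers $r\geq2$, $n\geq2$, $q\geq0$, and we put
\[
k=n-1,\qquad d=rk+2+q .
\]
Note that $d\geq2k+3$ unless $(r,q)=(2,0)$. We write $l\ol(m)$ for the sum of $l$ copies of $\ol(m)$ on $\PP^1$.

A \emph{web} is a germ $(M,o)$ of manifold of dimension $rn$, endowed with foliations $\F_1,\dots,\F_d$ of codimension $r$,
such that any $n$ of the conormal bundles $E_i\subseteq T^*M$ are in direct sum. The \emph{normals} of the web
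at a point are generators $\omega_i$ of the lines $\Lambda^rE_i$. An \emph{abelian relation} is a $d$-tuple $(\Omega_i)$
of closed sections of the bundles $\Lambda^rE_i$ with $\sum_i\Omega_i=0$. If $F_i$ is a submersion defining $\F_i$, a
section of $\Lambda^rE_i$ is closed exactly when it is the pull-back of an $r$-form by $F_i$.

For a set $J$ of $k$ indices, let $K_J\subseteq TM$ be the annihilator of $\sum_{j\in J}E_j$. It has rank $r$, and its
pairing with $E_i$ is nondegenerate for each $i\notin J$.

\begin{lem}[\cite{CG}]\label{lem:bound}
{\rm(i)} At each point, any $rk+1$ normals are linearly independent.

{\rm(ii)} If $q\leq k-1$, the rank is at most $q+1$. If it equals $q+1$, then the normals span a space of dimension
$rk+1$ at every point, and no nonzero abelian relation vanishes at $o$.
\end{lem}

\begin{proof}
Work in one tangent space. Suppose $\sum_{i\in I}P_i\,\omega_i=0$, where $P_i\in S^hE_i$ and $|I|\leq(r+h)k+1$.
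Fix $i\in I$, and cover $I\setminus\{i\}$ by $r+h$ sets $J_a$ of $k$ indices, none containing $i$. Take $v_a\in K_{J_a}$,
contract the relation with $r$ of these vectors, and differentiate it along the other $h$. Only the $i$-th term survives.
As the $v_a$ induce arbitrary linear forms on $E_i$, we get $P_i=0$. The case $h=0$ is (i).

If $q\leq k-1$, then $d\leq(r+1)k+1$. The lowest order term of a nonzero abelian relation vanishing at $o$ would be a
nontrivial relation as above, with $h\geq1$. So evaluation at $o$ is injective on abelian relations, and by (i) the rank is at
most $d-(rk+1)=q+1$. If equality holds, there are $q+1$ relations which are independent at $o$, hence near $o$.
The normals then span at most $rk+1$ dimensions, and (i) gives equality.
\end{proof}

We shall use Castelnuovo's lemma \cite[Chapter 4, \S3]{GH}: if at least $2k+3$ points of $\PP^k$, in linearly general
position, impose only $2k+1$ conditions on quadrics, then they lie on a rational normal curve. This curve is determined by
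any $k+3$ of the points, and depends holomorphically on them.

\begin{prop}\label{prop:coframe}
Let $(r,q)\neq(2,0)$, and suppose that the normals of a web span a space of dimension $rk+1$ at every point.
Then there are a coframe $(\theta^a_j)$, $1\leq a\leq r$, $0\leq j\leq k$, and functions $t_1,\dots,t_d$ with distinct
values, such that $E_i=E(t_i)$, where
\begin{equation}\label{e:coframe}
E(t)=\bigl\langle\theta^1(t),\dots,\theta^r(t)\bigr\rangle,\qquad \theta^a(t)=\sum_{j=0}^k\theta^a_j\,t^j .
\end{equation}
At each point, the curve $\{E(t)\}_{t\in\PP^1}$ of subspaces is determined by the web.
\end{prop}

\begin{proof}
We first work at one point $x$. Let $I=\{1,\dots,n+1\}$. In the decomposition $T_x^*M=E_1\oplus\dots\oplus E_n$, the space
$E_{n+1}$ projects isomorphically onto each summand. Hence $T^*_xM=W\otimes U$, with $\dim W=r$, $\dim U=n$, and
\[
E_i=W\otimes u_i\quad(i\in I),\qquad \sum_{i\in I}u_i=0 .
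\]
The set of all subspaces $W\otimes u$ is determined by $E_1,\dots,E_{n+1}$. Vectors $e_i\in E_i$, $i\in I$, have sum zero
exactly when $e_i=w\otimes u_i$ for one and the same $w\in W$. We view tangent vectors as linear maps $U\to W^*$, and we
fix a volume form $\mathrm{vol}$ on $W^*$.

By Lemma \ref{lem:bound}(i), any $rk+2$ normals satisfy a relation in which all the coefficients are nonzero. Let $J=J_1$
be a set of $k$ indices outside $I$. Choose further sets $J_2,\dots,J_{r-1}$ of $k$ indices, so that
$I,J_1,\dots,J_{r-1}$ are disjoint. Their union has $rk+2$ elements. Contracting the corresponding relation with vectors
$v_a\in K_{J_a}$ leaves only the terms indexed by $I$. Therefore there are nonzero constants $c_i$ such that
\[
w=c_i\,\mathrm{vol}\bigl(v_1(u_i),\dots,v_{r-1}(u_i),\,\cdot\,\bigr)\in W
\]
does not depend on $i\in I$. Fix $v_1\neq0$; then $v_1(u_1)\neq0$. The vectors $v_a(u_1)$, $a\geq2$, can be prescribed at
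will, so $\ker w$ can be any hyperplane of $W^*$ containing $v_1(u_1)$. This hyperplane also contains $v_1(u_i)$.
Thus $v(u_i)\in\C\,v(u_1)$ for all $v\in K_J$. Since $v\mapsto v(u_1)$ is an isomorphism $K_J\to W^*$, each map
$v\mapsto v(u_i)$ is a constant multiple of it. So $K_J=W^*\otimes\kappa_J$ for some $\kappa_J\in U^*$; that is,
$\sum_{j\in J}E_j=W\otimes\ker\kappa_J$.

As $d\geq2k+3$, any $j\notin I$ belongs to a set $S$ of $k+1$ indices outside $I$. Then $E_j$ is the intersection of the
spaces $\sum_{i\in J}E_i$ with $j\in J\subseteq S$, $|J|=k$. Hence $E_j=W\otimes u_j$ for some $u_j\in U$.

The points $[u_1],\dots,[u_d]$ of $\PP(U)=\PP^k$ are in linearly general position, and the normals can be identified with the
powers $u_i^r\in S^rU$. Given $2k+2$ indices, add to them $r-2$ disjoint groups of $k$ indices. Contract the relation
between these $rk+2$ powers with the equations of the hyperplanes spanned by the groups. We obtain a nontrivial relation
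between the $2k+2$ given squares $u_i^2$. On the other hand, any $2k+1$ squares are independent, as one sees by using pairs
of hyperplanes. So the $d$ points impose exactly $2k+1$ conditions on quadrics, and they lie on a unique rational normal
curve. (For $k=1$ this curve is $\PP(U)$.)

The decomposition $W\otimes U$, the points $[u_i]$ and the curve vary holomorphically with $x$. A frame of $W$, and a
parametrisation of the curve in which no $[u_i]$ is at infinity, give \eqref{e:coframe}.
\end{proof}

\section{On the twistor space of a web}

Recall Kodaira's theorem \cite{Kod}: if a compact submanifold $C\subseteq Z$ has normal bundle $N$ with $H^1(C,N)=0$, then
its deformations $C_x$ form a locally complete family, parametrised by a germ of manifold $M$ with
$T_xM=H^0(C_x,N_{C_x})$.

\begin{defn}
A \emph{twistor triple} $(Z,C,D)$ consists of a germ $Z$ of complex manifold along a Riemann sphere $C$ with normal
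bundle $r\ol(k)$, and of a divisor $D=D_1+\dots+D_d$, where the $D_i$ are germs of smooth hypersurfaces transversal to
$C$ at $d$ distinct points.
\end{defn}

Given such a triple, Kodaira's space $M$ has dimension $rn$. All the curves $C_x$ have normal bundle $N=r\ol(k)$, since
this bundle is rigid. The differential of
\[
F_i:M\to D_i,\qquad x\mapsto C_x\cap D_i,
\]
is the evaluation of sections of $N$ at the point $F_i(x)$. A section of $N$ is freely determined by its values at $n$ points.
So the maps $F_i$ define a web, which we denote by $\W(Z,C,D)$.

\begin{thm}\label{thm:twistor}
Let $(r,q)\neq(2,0)$. For a web $\W$, the following conditions are equivalent:

\quad{\rm(i)} The normals of $\W$ span a space of dimension $rk+1$ at every point.

\quad{\rm(ii)} $\W$ is isomorphic to $\W(Z,C,D)$ for some twistor triple.

\noindent
Moreover, two twistor triples give isomorphic webs if and only if they are isomorphic.
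\end{thm}

\begin{proof}
For $\W(Z,C,D)$, the normals at $x$ are obtained by composing the surjection
$\Lambda^rH^0(C_x,N)\to H^0(C_x,\Lambda^rN)=H^0(\PP^1,\ol(rk))$ with the evaluations at $d$ points. Thus (ii) implies (i).

Assume (i), and apply Proposition \ref{prop:coframe}. Let $p:Q=M\times\PP^1\to M$ be the projection,
$\V=\ker\dif p$, and $\Sigma_i\subseteq Q$ the graph of $t_i$. Let $\Delta\subseteq TQ$ be the annihilator of the spaces
$E(t)$, and put
\[
B=\Delta/\V,\qquad \N=TQ/\Delta .
\]
The forms $\theta^a(t)$ identify $T_xM$ with the space of sections of $r\ol(k)$. At $(x,t)$, the fibre of $B$ consists of
the sections which vanish at $t$. Let $B'\subseteq B$ be the subbundle of the sections which vanish to second order.
On each fibre of $p$ we have
\begin{equation}\label{e:degrees}
\V=\ol(2),\quad \N=r\ol(k),\quad B=rk\,\ol(-1),\quad B'=r(k-1)\,\ol(-2).
\end{equation}

The bracket induces a tensor $\mathcal L:\Lambda^2\Delta\to\N$. Its restriction to $\V\otimes\Delta$ gives a map
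$\sigma:B\to\V^*\otimes\N$. Up to sign, $\sigma$ takes a section vanishing at $t$ to its derivative at $t$. Hence it
induces an isomorphism $B/B'\cong\V^*\otimes\N$, and $A=(B/B')^*$ restricts to $r\ol(2-k)$ on the fibres of $p$.

We look for a complement $\Ha$ of $\V$ in $\Delta$ on which $\mathcal L$ vanishes. The product structure of $Q$ gives one
complement, on which $\mathcal L$ is some section $\tau$ of $\Lambda^2B^*\otimes\N$. Any other complement is the graph of
a map $\alpha:B\to\V$, and $\mathcal L$ restricts on it to $\tau+\delta\alpha$, where
\[
\delta:B^*\otimes\V\to\Lambda^2B^*\otimes\N,\qquad \delta\alpha=\alpha\wedge\sigma .
\]
The subbundle $A\subseteq B^*$ filters the source and the target of $\delta$. On a fibre of $p$, each graded piece is a sum
of line bundles of a single degree:
\[
\begin{array}{l|ccc}
\text{degree}&4-k&4&k+4\\[2pt]\hline
\text{source}&A\otimes\V&B'^*\otimes\V&0\\
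\text{target}&\Lambda^2A\otimes\N&B'^*\otimes A\otimes\N&\Lambda^2B'^*\otimes\N
\end{array}
\]
The graded map is injective at every point. In the first column, this is because the $r\geq2$ components of $\sigma$ are
a basis of $A$. In the second, the map is the tensor product with $\sigma\neq0$. Thus $\delta$ is injective at every point.
On each fibre of $p$, its cokernel is filtered by sums of line bundles of degrees $4-k$, $4$ and $k+4$; the last two do
not occur if $k=1$. All the degrees which occur are less than $2k+3\leq d$. Therefore a section of
$\operatorname{coker}\delta$ which vanishes along all the $\Sigma_i$ is zero.

Along $\Sigma_i$, the bundle $T\Sigma_i\cap\Delta$ is a complement of $\V$ in $\Delta$. It is integrable, because
$p:\Sigma_i\to M$ maps it onto $T\F_i$. So $\mathcal L$ vanishes on it, and the class of $\tau$ in
$\operatorname{coker}\delta$ vanishes along $\Sigma_i$. This class is therefore zero. As $\delta$ is injective, there is
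exactly one complement $\Ha$ on which $\mathcal L$ vanishes. Since uniqueness holds at each point,
\begin{equation}\label{e:tangent}
\Ha|_{\Sigma_i}=T\Sigma_i\cap\Delta\qquad(i=1,\dots,d).
\end{equation}
Now $[\Ha,\Ha]\subseteq\Delta$, so the integrability tensor of $\Ha$ is a section of $\Lambda^2B^*\otimes\V$. By
\eqref{e:degrees}, this bundle is a sum of copies of $\ol(4)$ on each fibre of $p$. By \eqref{e:tangent}, the tensor
vanishes along the $\Sigma_i$. As $d\geq5$, it follows that $\Ha$ is integrable.

The sphere $C=p^{-1}(o)$ is nowhere tangent to $\Ha$. Choose a $C^\infty$ submanifold $Z$ of $Q$ which contains $C$ and
satisfies $TZ\oplus\Ha=TQ|_Z$. Sliding along the leaves of $\Ha$ gives a retraction $\mu$ of a neighbourhood of $C$ onto
$Z$, and $Z$ has a unique complex structure for which $\mu$ is holomorphic. For $x$ near $o$, the map $\mu$ embeds
$p^{-1}(x)$ in $Z$ with normal bundle $TQ/(\Ha+\V)=\N=r\ol(k)$. The Kodaira--Spencer map is the identification of $T_xM$
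with the sections of $r\ol(k)$ used above. Hence $M$ is Kodaira's space of $C\subseteq Z$. By \eqref{e:tangent}, we have
$\Sigma_i=\mu^{-1}(D_i)$ for a hypersurface $D_i$ transversal to $C$, and the fibres of $\mu:\Sigma_i\to D_i$ project onto the
leaves of $\F_i$. This proves (ii).

Finally, start from a twistor triple, with universal family $\mu:Q\to Z$, $p:Q\to M$. Sending a point of $C_x$ to the
conormal space of $C_x$ at that point, viewed in $T_x^*M=H^0(C_x,N)^*$, identifies $Q$ with the family of curves
$\{E(t)\}$. By Proposition \ref{prop:coframe}, this family is determined by the web, and so are $\Delta$ and the
$\Sigma_i$. The bundle $\ker\dif\mu$ is an integrable complement of $\V$ in $\Delta$, so it equals $\Ha$. An isomorphism of
webs thus lifts to the universal families, preserves $\Ha$, and descends to an isomorphism of triples. The converse is clear.
\end{proof}

Note that no abelian relation was used in this proof, and that $q$ was not bounded from above.

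\section{On the twistor space of a web of maximal rank}

For a twistor triple, the bundle $K_Z(D)$ has degree $-rk-2+d=q$ on $C$. We write $H^0(Z,K_Z(D))$ for the space of germs of
its sections along $C$. The next result is Abel's theorem, together with its converse, for the curves $C_x$.

\begin{thm}\label{thm:abel}
For any twistor triple, the map $\eta\mapsto\bigl(F_i^*\Res_{D_i}\eta\bigr)_{i}$ is an isomorphism from
$H^0(Z,K_Z(D))$ onto the space of abelian relations of $\W(Z,C,D)$.
\end{thm}

\begin{proof}
Trivialise the universal family $Q$ and the normal bundles of its members, and use the notation of the previous proof,
with $\Ha=\ker\dif\mu\cong B$. The exact sequence $0\to\V\to\mu^*TZ\to\N\to0$ gives
$\mu^*K_Z=\V^*\otimes\Lambda^r\N^*$, where $\N^*$ has fibres $E(t)$. So the sections of $L=\mu^*\bigl(K_Z(D)\bigr)$ are
the expressions
\[
\xi=\frac{f(x,t)}{\prod_i\bigl(t-t_i(x)\bigr)}\;\dif t\otimes\theta^1(t)\wedge\dots\wedge\theta^r(t),
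\]
with $f$ a polynomial in $t$ of degree at most $q$. For fixed $x$, this is a meromorphic $1$-form on $\PP^1$ with values in
$\Lambda^rT_x^*M$. Its residues $\Omega_i(x)\in\Lambda^rE_i$ have sum zero. They determine $f(x,\cdot)$, because $d>q$.
The linear relations between the normals at $x$ form a space of dimension $d-(rk+1)=q+1$. Hence $\xi\mapsto(\Omega_i)$ is a
bijection from the sections of $L$ onto the $d$-tuples of sections of the $\Lambda^rE_i$ with sum zero.

As $L$ is a pull-back by $\mu$, it has a canonical partial connection $\nabla$ along $\Ha$, whose parallel sections are the
pull-backs of sections of $K_Z(D)$. The distribution $\Ha$ is tangent to $\Sigma_i$. The residue identifies $L|_{\Sigma_i}$
with $F_i^*K_{D_i}$, compatibly with the partial connections. So $\Omega_i$ is closed if and only if $\nabla\xi$ vanishes
along $\Sigma_i$. But $\nabla\xi$ is a section of $B^*\otimes L$, which is a sum of copies of $\ol(q+1)$ on each fibre of
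$p$, and $d>q+1$. Therefore all the $\Omega_i$ are closed if and only if $\nabla\xi=0$, that is, $\xi=\mu^*\eta$. In that
case $\Omega_i=F_i^*\Res_{D_i}\eta$.
\end{proof}

We can now state the classification.

\begin{thm}\label{thm:main}
Let $0\leq q\leq n-2$ and $(r,q)\neq(2,0)$. Then $(Z,C,D)\mapsto\W(Z,C,D)$ induces a bijection between the isomorphism
classes of the following objects:

\quad{\rm(i)} Twistor triples such that $K_Z(D)\cong\phi^*\ol_{\PP^q}(1)$, for some map $\phi:Z\to\PP^q$ which embeds $C$
as a rational normal curve of degree $q$. For $q=0$, this is to mean that $D$ is an anticanonical divisor.

\quad{\rm(ii)} Webs of maximal rank with $d=r(n-1)+2+q$ foliations.

\noindent
If $q=1$ or $1\leq q\leq n-4$, the condition in {\rm(i)} holds if and only if $K_Z(D)\cong\pi^*\ol(q)$ for some
holomorphic retraction $\pi:Z\to C$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:bound} and Theorem \ref{thm:twistor}, a web of maximal rank comes from a twistor triple, unique up to
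isomorphism. By Theorem \ref{thm:abel}, a triple gives a web of maximal rank if and only if $h^0(Z,K_Z(D))=q+1$.

Suppose that a section of $K_Z(D)$ vanishes along $C$ to order exactly $h\geq1$. Its leading term is a nonzero section of
$S^hN^*\otimes\ol(q)$, a sum of line bundles of degree $q-hk<0$, which is impossible. So the restriction
$H^0(Z,K_Z(D))\to H^0(C,\ol(q))$ is injective, and the rank is maximal exactly when it is surjective. If it is surjective,
the sections have no common zero near $C$ and define a map $\phi$ as in (i). Conversely, such a map provides $q+1$
independent sections.

For $q=1$, take $\pi=(\phi|_C)^{-1}\circ\phi$. Let $2\leq q\leq n-4$. The map $\phi$ embeds each $C_x$ as a rational
normal curve, whose normal bundle in $\PP^q$ is $(q-1)\ol(q+2)$. Since $q+2<k$, the induced map
$r\ol(k)\to(q-1)\ol(q+2)$ is zero. The curves $C_x$ cover a neighbourhood of $C$, so $\phi$ has constant rank one there, and
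its image is $\phi(C)$. The same formula then defines $\pi$. Conversely, given $\pi$, compose it with the Veronese
embedding of $C$.
\end{proof}

\begin{rem}
1) When $\pi$ exists, $M$ is the space of sections of $\pi$ close to $C$. It thus carries the complex version of a
generalized hypercomplex structure in the sense of \cite{Bie}.

2) If $q=0$, or if $\pi$ exists, the triples in (i) are given by patching data. Choose a coordinate $t$ on $C$ such that
$C\cap D$ lies in $\{|t|<1\}$. By the tubular neighbourhood theorem for Stein submanifolds \cite{Siu}, there are
coordinates $(t,w)$ and $(\hat t,\hat w)$ on $Z$ near the discs $|t|\leq1$ and $|t|\geq1$, in which $C$ is given by $w=0$ and
$\hat w=0$, and $\hat t=1/t$ on $C$. For $q\geq1$ we take $t=\pi$ and $\hat t=1/\pi$. Let $\eta$ be a section of $K_Z(D)$
with divisor $q\{\hat t=0\}$. After replacing $\hat w_1$ by a suitable primitive, we have
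\[
\eta=\hat t^{\,q}\,\dif\hat t\wedge\dif\hat w_1\wedge\dots\wedge\dif\hat w_r
=\Pi(t,w)^{-1}\,\dif t\wedge\dif w_1\wedge\dots\wedge\dif w_r ,
\]
where $\Pi$ is an equation of $D$. Conversely, take any $\Pi$ with $d$ simple zeros in the open disc and none on its
boundary, and any transition map of the above kind which satisfies this one Jacobian condition. If the normal bundle of $C$
is $r\ol(k)$, the result is a triple as in (i).

3) For $q\geq n-3$ the image of $\phi$ need not be a curve (see Example \ref{exm:proj}). We do not list the possible images.
\end{rem}

The case excluded from Theorem \ref{thm:main} needs only Darboux's theorem. We include it for completeness, without claiming
novelty. Endow $(\C^2)^{2n}$ with the sum of the area forms of its factors.

\begin{prop}\label{prop:lagr}
Let $r=2$ and $d=2n$. The webs of maximal rank are the webs defined by the $2n$ projections on the germs at $0$ of Lagrangian
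submanifolds $M\subseteq(\C^2)^{2n}$ which project locally isomorphically onto each product of $n$ factors. Two such germs
give isomorphic webs if and only if they differ by a permutation of the factors and a product of germs of automorphisms of
$(\C^2,0)$, all multiplying the area form by the same constant.
\end{prop}

\begin{proof}
The maximal rank is $1$. If $(\Omega_i)$ is a nonzero relation, then no $\Omega_i$ vanishes at $o$, by Lemma
\ref{lem:bound}. So $\Omega_i=F_i^*(\dif y\wedge\dif z)$ for a submersion $F_i:(M,o)\to(\C^2,0)$ defining $\F_i$, unique up to
an area preserving map. The relation says that $(F_1,\dots,F_{2n})$ is a Lagrangian embedding, and the general position of
the foliations is the condition on the projections. The converse is immediate. The last assertion holds because the relation
is unique up to a constant factor.
\end{proof}

For $n\geq3$, these webs are in general not given by twistor triples. Indeed, Lagrangian subspaces depend on $n(2n+1)$
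parameters. Those of the form \eqref{e:coframe} depend on at most $8n-6$: there are $2n-3$ for the points $t_i$, and $6n+1$
for the identifications of the $E_i$ with $\C^2$, from which the action of $\mathrm{GL}(2,\C)$ removes $4$.

\section{Webs of maximal rank with no algebraic model}

Call a web \emph{algebraizable} if, in some local coordinates, each of its foliations is defined by a submersion whose
components are branches of algebraic functions. This includes the classical algebraic webs, and also the more general
incidence webs of \cite{PT} and \cite{Pir}.

\begin{thm}\label{thm:examples}
Let $r\geq2$, $n\geq2$ and $0\leq q\leq n-2$. To each germ of function $\Lambda$ at $0\in\C$, with $\Lambda(0)\neq0$, one can
associate a web $\W_\Lambda$ of maximal rank, with $d=r(n-1)+2+q$ foliations, such that:

\quad{\rm(i)} If $\W_\Lambda$ and $\W_{\Lambda'}$ are isomorphic, then $\Lambda=\Lambda'$.

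\quad{\rm(ii)} If $\W_\Lambda$ is algebraizable, then $\Lambda$ is an algebraic function.
\end{thm}

\begin{proof}
Let $v$ and $g$ be germs of functions at $0\in\C$ such that
\begin{equation}\label{e:ode}
vv''=\Lambda(v'),\quad v(0)=1,\quad v'(0)=0,\qquad g^{(4)}=g'''/v,\quad g'''(0)=1 .
\end{equation}
Let $M$ be the germ at $0$ of the space of $r$-tuples $(s,u_2,\dots,u_r)$ of polynomials in $t$ of degree at most $k$, and
write $s=\sum_js_jt^j$. For $t\in\C$, define $F_t:M\to\C^r$ by
\begin{equation}\label{e:example}
F_t=\bigl(s(t),\;u_2(t)+g(s_k)\,t^{k+1},\;u_3(t),\dots,u_r(t)\bigr).
\end{equation}
The differentials of the components of $F_t$ span the same space as the forms
\begin{gather*}
\theta^1(t)=\dif s(t),\qquad\qquad \theta^a(t)=\dif u_a(t)\quad(a\geq3),\\
\theta^2(t)=\dif F_t^2-t\,g'(s_k)\,\theta^1(t)=\dif u_2(t)-g'(s_k)\sum_{j<k}t^{j+1}\dif s_j .
\end{gather*}
These are polynomials in $t$ of degree at most $k$, and their coefficients form a coframe. So, for distinct constants
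$t_1,\dots,t_d$, the maps $F_{t_i}$ define a web $\W_\Lambda$. The form
\[
\Omega(t)=\dif F_t^1\wedge\dots\wedge\dif F_t^r=\theta^1(t)\wedge\dots\wedge\theta^r(t)
\]
is closed, and has degree at most $rk$ in $t$. Put $\Pi(t)=\prod_i(t-t_i)$. Since $rk+q=d-2$, the residue theorem gives
\[
\sum_{i=1}^d\frac{t_i^m}{\Pi'(t_i)}\,\Omega(t_i)=0\qquad(m=0,\dots,q).
\]
These $q+1$ abelian relations are independent, so $\W_\Lambda$ has maximal rank.

To recover $\Lambda$, we attach a connection to an arbitrary web, using its first $n+1$ foliations. For $i\leq n$, let
$K_i=K_J$ with $J=\{1,\dots,n\}\setminus\{i\}$, and let $i'$ be the successor of $i$ in the cyclic order of
$\{1,\dots,n\}$. Then $TM=\bigoplus_iK_i$, and $K_i$ is tangent to $\F_{i'}$. Identify $E_1,\dots,E_n$ with $E_{n+1}$ through
the projections of $T^*M=E_1\oplus\dots\oplus E_n$. On this one bundle, differentiate in the directions of $K_i$ by the Bott
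connection of $E_{i'}$, that is, by the Lie derivative. This defines a connection on each $E_j$, $j\leq n$, and so a
connection $\nabla$ on $T^*M$. It is preserved by isomorphisms of ordered webs. Its coefficients are algebraic functions in
any coordinates in which the foliations have algebraic first integrals.

For $\W_\Lambda$, Lagrange interpolation shows that the projection $E_{n+1}\to E_j$ maps the frame
$(\theta^a(t_{n+1}))_a$ to a constant multiple of $(\theta^a(t_j))_a$. The forms $\dif F^a_{t_j}$ are parallel for the Bott
connection of $E_j$. Hence, along $\F_j$, this connection annihilates $\theta^a(t_j)$ for $a\neq2$, and sends
$\theta^2(t_j)$ to $-t_j\,g''(s_k)\,\dif s_k\otimes\theta^1(t_j)$. Write
$\dif s_k=\sum_{i\leq n}c_i\,\dif s(t_i)$; the constants $c_i$ are all nonzero. We obtain, for all $t$,
\[
\nabla\theta^a(t)=0\quad(a\neq2),\qquad \nabla\theta^2(t)=-g''(s_k)\,\gamma\otimes\theta^1(t),
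\]
where $\gamma=\sum_{i\leq n}t_{i'}c_i\,\dif s(t_i)$. The forms $\dif s_k$ and $\gamma$ are closed and parallel. They are
independent, because the $t_{i'}$ are not all equal. Let $\nu$ be the endomorphism of $T^*M$ which sends $\theta^2_j$ to
$\theta^1_j$ and annihilates the other $\theta^a_j$. It is parallel, and the curvature of $\nabla$ is
\[
R=-g'''(s_k)\,(\dif s_k\wedge\gamma)\otimes\nu\neq0 .
\]
By \eqref{e:ode}, it follows that
\[
\nabla R=\kappa\otimes R,\qquad \nabla\kappa=-I\,\kappa\otimes\kappa,\qquad \dif I=J\kappa,
\]
with $\kappa=\dif s_k/v(s_k)$, $I=v'(s_k)$ and $J=(vv'')(s_k)$. These three equations determine $\kappa$, $I$ and $J$ from
$\nabla$, and the result is the same for every ordering of the foliations. Moreover,
\[
J=\Lambda(I),\qquad I(0)=0,\qquad \dif I\neq0 .
\]
So $\Lambda$ is an invariant of $\W_\Lambda$, which proves (i).

If $\W_\Lambda$ is algebraizable, then $I$ and $J$ are algebraic functions of suitable coordinates. Restrict them to a
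line through the origin on which $I$ is a local coordinate. Then $\Lambda=J\circ I^{-1}$ is algebraic, which proves (ii).
\end{proof}

For instance, $\Lambda=\exp$ gives a non-algebraizable web of maximal rank for each $(r,n,d)$ in our range. The same proof
shows that its germs at the nearby points are not algebraizable either.

\begin{cor}\label{cor:sharp}
Let $r\geq2$, $n\geq2$ and $d\geq r(n-1)+2$. The following conditions are equivalent:

\quad{\rm(i)} Every $d$-web of codimension $r$ and maximal rank, on a manifold of dimension $rn$, is algebraizable.

\quad{\rm(ii)} $d\geq(r+1)(n-1)+2$.
\end{cor}

\begin{proof}
That (ii) implies (i) is the main theorem of \cite{PT}. If (ii) fails, then $0\leq q\leq n-2$, and Theorem
\ref{thm:examples} applies.
\end{proof}

We end with three sources of triples satisfying (i) of Theorem \ref{thm:main}.

\begin{exm}
Glue two charts $(t,w)$ and $(\hat t,\hat w)$ by
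\[
\hat t=1/t,\qquad \hat w_2=t^{-k}w_2-t\,g(t^{-k}w_1),\qquad \hat w_a=t^{-k}w_a\quad(a\neq2),
\]
where $g$ vanishes to second order at $0$. This gives a germ $Z$ along the sphere $w=0$, with normal bundle $r\ol(k)$, fibred
by $\pi=t$, and such that $K_Z=\pi^*\ol(-rk-2)$. The sections of $\pi$ are the curves $t\mapsto F_t$ of \eqref{e:example}.
If $D$ is a sum of $d$ fibres, we recover the webs of Theorem \ref{thm:examples}.
\end{exm}

\begin{exm}
Let $r$ be even, and let $\pi:Z\to\PP^1$ be the twistor space of a hyper-K\"ahler manifold of real dimension $2r$. The
twistor lines have normal bundle $r\ol(1)$, and the fibrewise symplectic form gives $K_Z=\pi^*\ol(-r-2)$ (see \cite{HKLR}).
Thus any $r+2$ of the complex structures define a web of maximal rank, with $n=2$, on the complexification of the manifold.
By Theorem \ref{thm:main}, for $r\geq3$ all the $(r+2)$-webs of maximal rank with $n=2$ arise similarly, from an
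anticanonical divisor near a sphere with normal bundle $r\ol(1)$.
\end{exm}

\begin{exm}\label{exm:proj}
Let $C$ be a rational normal curve in $Z=\PP^{r+1}$. Its normal bundle is $r\ol(r+3)$, so $n=r+4$. Let $D$ be a hypersurface
of degree $r+3$ transversal to $C$. Then $K_Z(D)=\ol_{\PP^{r+1}}(1)$ and $q=r+1=n-3$. We obtain a web of maximal rank with
$(r+1)(r+3)$ foliations, for which $\phi$ is the identity. Hence the bound $q\leq n-4$ in the last assertion of Theorem
\ref{thm:main} cannot be improved in general.
\end{exm}

\end{document}
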